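\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Splitting trees into isomorphic forests via local recolourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-factorization of a tree is a partition of its edges into $t$ isomorphic forests, and a tree is even if it has a $2$-factorization. In 1995, Heinrich and Hor\'ak took up the problem of determining the even trees of maximum degree $3$, and obtained results for two special families.

We solve this problem up to finitely many trees. A sufficiently large tree of maximum degree $3$ with an even number of edges is even, unless it arises by subdividing every edge of a cubic tree with an odd number of leaves. More generally, we prove that if a tree of maximum degree at most $\Delta$ has a $t$-factorization, then it has one whose components have size bounded in terms of $t$ and $\Delta$. This gives a polynomial time recognition algorithm for all fixed $t$ and $\Delta$. Without the degree bound, the problem is NP-complete for every fixed $t\geq 2$, even for trees of diameter at most $6$.
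\end{abstract}

\section{Introduction}
All colourings in this paper are edge-colourings, not necessarily proper. A colour class is regarded as a graph without isolated vertices, and a \emph{component} of a colouring is a connected component of a colour class. A \emph{$t$-factorization} of a graph is a colouring with $t$ colours whose classes are pairwise isomorphic. A tree is \emph{even} if it has a $2$-factorization.

The systematic study of isomorphic factorizations goes back to Harary, Robinson and Wormald \cite{HRW}. For trees, Harary and Robinson \cite{HR} gave a polynomial time algorithm for deciding whether there is a partition into two isomorphic \emph{subtrees}. They attribute to Graham and Robinson \cite{GR}, in a manuscript that has remained unpublished, the result that recognizing even trees is NP-hard. Alon, Caro and Krasikov \cite{ACK} showed that every tree with $m$ edges has a subgraph with a $2$-factorization that misses only $O(m/\log\log m)$ edges. It is natural to expect a more complete answer when the degrees are bounded.

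\begin{problem}\label{prob}
Which trees of bounded maximum degree, and in particular of maximum degree $3$, are even? Can they be recognized in polynomial time?
\end{problem}

The case of maximum degree $3$ was studied by Heinrich and Hor\'ak \cite{HH}. They determined the even trees among those in which no two vertices of degree $1$ or $3$ are adjacent. They also showed that, for each fixed number of vertices of degree $3$, only finitely many trees with an even number of edges fail to be even. To our knowledge, neither a characterization nor a polynomial time algorithm was known for general trees of maximum degree $3$.

Our first result answers the algorithmic question for every degree bound and every number of colours.

\begin{theorem}\label{thm:bounded}
For all $t\geq2$ and $\Delta\geq3$ there is a constant $K$ such that the following holds. If a tree of maximum degree at most $\Delta$ has a $t$-factorization, then it has one in which every component has at most $K$ edges. Moreover, for fixed $t$ and $\Delta$, the existence of a $t$-factorization can be decided in polynomial time.
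\end{theorem}

Our second result gives an explicit answer for maximum degree $3$. Call a tree \emph{exceptional} if it is obtained by subdividing every edge exactly once in a tree that has all degrees in $\{1,3\}$ and an odd number of leaves. These trees lie in the first family treated in \cite{HH}. We show that there is no other infinite obstruction.

\begin{theorem}\label{thm:cubic}
There is a constant $m_0$ such that a tree of maximum degree at most $3$ with $m\geq m_0$ edges is even if and only if $m$ is even and the tree is not exceptional.
\end{theorem}

Finally, the degree bound in Theorem~\ref{thm:bounded} cannot be removed unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
For every fixed $t\geq2$, it is NP-complete to decide whether a tree of diameter at most $6$ has a $t$-factorization.
\end{theorem}

In view of \cite{GR}, which we have not seen, we do not claim hardness for $t=2$ as new. We include that case because it follows quickly from our construction for general $t$.

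Theorems~\ref{thm:bounded} and \ref{thm:cubic} rest on one lemma. Roughly speaking, it says that a factorization exists as soon as the \emph{degree counts} can be balanced and a bounded part of the tree can be coloured correctly. Its proof plants small gadgets, colours the other edges randomly, and then uses the gadgets to remove the imbalance, starting from the largest components. This plan is due to Kronenberg, Letzter, Pokrovskiy and Yepremyan \cite{KLPY}, who used it to split large connected cubic graphs into two isomorphic linear forests. In a general tree we face two further difficulties. There are arithmetic obstructions coming from the degrees, and some subtrees may occur too rarely to support any gadgets.

The paper is organized as follows. Section~\ref{sec:prelim} introduces degree vectors and a random extension procedure. Sections~\ref{sec:bounded}, \ref{sec:cubic} and \ref{sec:hard} contain the proofs of Theorems~\ref{thm:bounded}, \ref{thm:cubic} and \ref{thm:hard}, respectively. We end with some remarks in Section~\ref{sec:remarks}.

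\section{Degree vectors and local recolourings}\label{sec:prelim}
In this section and the next, $t\geq 2$ and $\Delta\geq3$ are fixed, $T$ is a tree of maximum degree at most $\Delta$, and the colours are the elements of $\Z_t$.

\subsection{Degree vectors}
For a colouring $s$ of $T$, let $d_j(v)$ be the degree of $v$ in colour $j$. For $1\leq i\leq\Delta$, let $m_j(i)$ be the number of vertices $v$ with $d_j(v)=i$. The \emph{degree vector} of $s$ is
\[
D(s)=\Big(m_j(i)-\frac1t\sum_{l\in\Z_t}m_l(i)\Big)_{j\in\Z_t,\ 1\leq i\leq\Delta}.
\]
Every $t$-factorization has $D(s)=0$. Degree vectors lie in the space $V$ of real arrays $(x_{j,i})$ with $\sum_jx_{j,i}=0$ for all $i$. Let $\theta s$ be the colouring obtained by adding $1$ to every colour, and let $\theta$ act on $V$ by $(\theta x)_{j,i}=x_{j-1,i}$. Then $D(\theta s)=\theta D(s)$. Since $\theta$ fixes no nonzero vector of $V$, the map $\theta-I$ is invertible on $V$.

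The \emph{class} of an edge $xy$ is the unordered pair $c=\{d(x),d(y)\}$, and $n_c$ is the number of edges of class $c$. The edges incident with $x$ or $y$ form the \emph{double star} of $xy$, which may degenerate to a star. Its shape depends only on $c$. When $xy$ is recoloured, the change in $D$ depends only on the new colour and on the colouring of this double star. Let $\Gamma_c\subseteq V$ be the finite set of changes obtained from all such choices. It is invariant under negation and under $\theta$.

\subsection{Extending partial colourings}
Root $T$ at any vertex. The \emph{depth} of an edge is the depth of its lower end, and its \emph{parent} is the edge immediately above it. Suppose that some edges have \emph{preset} colours. Call an edge \emph{random} if it is not preset and
\begin{itemize}
\item it has no parent, or
\item it has even depth and its parent is not preset.
\end{itemize}
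The \emph{random extension} gives the random edges independent uniform colours. Every other edge that is not preset receives the colour of its parent plus $1$.

Put $k=\Delta^{4t+5}$. A tree is \emph{small} if it has between $1$ and $k$ edges and maximum degree at most $\Delta$.

\begin{lemma}\label{lem:ext}
The random extension has the following properties.
\begin{itemize}
\item[(1)] The colour of an edge is determined by its depth and by the preset and random colours on the edge, its parent and its grandparent.
\item[(2)] If a component contains no path of more than $4t+2$ preset edges, then it is small.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that an edge is neither preset nor random, and that its parent is not preset. Then the parent has even depth, so it is random or has a preset parent. This gives (1).

For (2), consider a monochromatic downward path. An edge on it that is neither first nor preset has the colour of its parent, and hence is random. Its parent then has odd depth and is not preset, so the parent is the first edge of the path. Thus all edges after the second are preset. It follows that the component has depth at most $4t+4$ below its top vertex, and so has at most $k$ edges.
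\end{proof}

\section{Trees of bounded degree: Theorem~\ref{thm:bounded}}\label{sec:bounded}
For a small tree $C$, let $N(C)$ be the number of copies of $C$ in $T$. We refer to the numbers $n_c$ and $N(C)$ as the \emph{counts} of $T$. There are boundedly many of them.

Given a threshold $M\geq1$, call a class or a small tree \emph{rare} if its count is at most $M$, and \emph{frequent} otherwise. Let $Z$ be the set of vertices that lie on an edge of a rare class or in a copy of a rare small tree. Note that $|Z|$ is bounded in terms of $t,\Delta$ and $M$. Let $\Lambda$ be the additive group generated by the sets $\Gamma_c$ with $c$ frequent.

For an edge set $U$, let $\partial U$ be the set of edges outside $U$ that share a vertex with an edge of $U$.

\begin{definition}
A \emph{seed} for a colouring $s$ is an edge set $U$ together with a colouring of $U\cup\partial U$ such that
\begin{itemize}
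\item[(S1)] every edge meeting $Z$ lies in $U$ and has the same colour as in $s$;
\item[(S2)] the $t$ colour classes of $U$ are isomorphic;
\item[(S3)] no edge of $\partial U$ has the same colour as an adjacent edge of $U$;
\item[(S4)] every monochromatic path in $\partial U$ has at most $4t+2$ edges.
\end{itemize}
The \emph{size} of the seed is $|U|$.
\end{definition}

The next lemma is the heart of the paper. It is proved in Subsection~\ref{subsec:key}.

\begin{lemma}\label{lem:key}
For every function $u:\mathbb N\to\mathbb N$ there is a constant $M^*=M^*(t,\Delta,u)$ such that every tree $T$ of maximum degree at most $\Delta$ has a threshold $M\leq M^*$ with the following property. If some colouring $s$ satisfies $D(s)\in\Lambda$ and has a seed of size at most $u(M)$, then $T$ has a $t$-factorization whose components have at most $\max\{k,u(M)\}$ edges.
\end{lemma}

In Subsection~\ref{subsec:seed} we show that a factorization always supplies a seed.

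\begin{lemma}\label{lem:seed}
For every threshold $M$, every $t$-factorization of $T$ has a seed whose size is bounded in terms of $t,\Delta$ and $M$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bounded} (assuming Lemmas~\ref{lem:key} and \ref{lem:seed}).]
A $t$-factorization $s$ has $D(s)=0\in\Lambda$. So the first assertion follows from Lemma~\ref{lem:key}, with $u(M)$ the bound from Lemma~\ref{lem:seed}.

For the algorithm, root $T$. Consider a vertex $v$ and a colouring of the subtree below $v$ whose components have at most $K$ edges. Its \emph{record} consists of the rooted isomorphism types of the components containing $v$, one for each colour, and the number of other components of each colour and isomorphism type. Only boundedly many types occur, so there are polynomially many records. The set of attainable records at $v$ can be computed from those at its children by adding one child at a time. The records at the root show whether some colouring has isomorphic colour classes.
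\end{proof}

\subsection{Constructing seeds}\label{subsec:seed}
The components that meet $Z$ may be very large. We cut them down in the same way in all colours, taking care that the discarded edges cause no trouble.

\begin{proof}[\bf Proof of Lemma~\ref{lem:seed}.]
Let $s$ be a $t$-factorization, and fix isomorphisms from one forest $F$ to the $t$ colour classes. Every vertex, edge or component of $F$ then has $t$ \emph{images} in $T$. Since $T$ is a tree, two edge-disjoint connected subgraphs of $T$ share at most one vertex.

We first choose a family $\cK$ of components of $s$ that contains all $t$ images of a component of $F$ whenever it contains one. Start with the smallest such family containing every component that meets $Z$, so that $|\cK|\leq t^2|Z|$. A \emph{cluster} is a connected component of the union of the members of $\cK$. While some component $B\notin\cK$ meets at least $t+1$ clusters, add $B$ and the other $t-1$ corresponding images to $\cK$. Each step lowers the number of clusters by at least $t-(t-1)=1$. Hence the process stops with $|\cK|\leq(t+1)t^2|Z|$. At this point,
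\begin{equation}\label{eq:contact}
\text{each component outside $\cK$ has at most $t$ vertices in members of $\cK$.}
\end{equation}

Say that a vertex $x$ of $C\in\cK$ is \emph{marked in $C$} if $x\in Z$, or if $x$ is the vertex of $C$ closest to some other member of $\cK$. The second case includes every vertex that $C$ shares with another member. Let $F'\subseteq F$ consist of all edges at those vertices of $F$ that have a marked image. While two components of $F'$ are joined in $F$ by a path with at most two edges, add this path to $F'$. The final $F'$ has bounded size.

Let $U$ be the union of the images of $F'$, coloured as in $s$. Then (S1) and (S2) hold. Call an edge $e\in\partial U$ \emph{new} if it lies in a member of $\cK$, and \emph{old} otherwise. Give a new edge the colour $s(e)+1$, and let an old edge keep the colour $s(e)$.

An old edge cannot have the colour of an adjacent edge of $U$, since the two edges would then lie in the same component. Now let $e$ be a new edge in $C\in\cK$. Neither end of $e$ is marked in $C$, as otherwise $e\in U$. So all edges of $U$ adjacent to $e$ lie in $C$ and have colour $s(e)$. This proves (S3).

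For (S4), let $P$ be a monochromatic path in $\partial U$. A subpath consisting of old edges lies in one component outside $\cK$, and each of its edges meets $U$. By \eqref{eq:contact}, it has at most $2t$ edges.

Suppose that new edges $e\in C$ and $e'\in C'$ are joined along $P$ by a possibly trivial path $Q$ of old edges. If $C\neq C'$, then $Q$ starts at the vertex of $C$ closest to $C'$. This is an end of $e$ that is marked in $C$, which is impossible. Hence $C=C'$, and $Q$ is trivial because $T$ has no cycle. So the new edges of $P$ form a subpath of a single $C\in\cK$.

By the construction of $F'$, each of these edges has exactly one end in $U\cap C$, and no two of them meet at a vertex outside $U\cap C$. Therefore there are at most two of them, and $P$ has at most $2t+2+2t$ edges.
\end{proof}

\subsection{Completing a seed to a factorization}\label{subsec:key}
We use two kinds of gadgets. Each consists of a connected set of \emph{inner} edges together with the \emph{outer} edges, which are the other edges adjacent to them. Every outer edge is adjacent to exactly one inner edge, and it gets the colour of that edge plus $1$. Hence, however the rest of $T$ is coloured, a component containing an inner edge consists of inner edges only. The monochromatic pieces formed by the outer edges are stars. The recolourings below only affect edges that are adjacent to no outer edge, so they preserve these facts.

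\medskip\noindent{\bf Degree gadgets.}
The inner edges form the double star of an edge of class $c$, with a prescribed colouring. Every vector of $\Gamma_c$ can be added to $D$ by recolouring the central edge in a suitable gadget of this kind.

\medskip\noindent{\bf Shape gadgets.}
Let $C$ be a small tree that is not a star. Fix two vertex-disjoint pendant edges $e,f$ of $C$, for instance the end edges of a longest path. The inner edges are those of a copy of $C$, together with all edges adjacent to this copy. In a gadget of the \emph{first form}, the copy of $C$ has colour $0$ and the other inner edges have colour $1$. The \emph{second form} is the same, except that $e$ and $f$ have colour $1$.

Take one gadget of each form, such that corresponding ends of $e$ have the same degree in $T$. Recolour $e$ with $1$ in the first gadget and with $0$ in the second. In colour $1$, the first change merges the two (possibly empty) stars at the ends of $e$ into a double star, and the second splits an isomorphic double star. These effects cancel. In colour $0$, the components change as follows:
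\begin{equation}\label{eq:move}
C\ \longrightarrow\ C-e\qquad\text{and}\qquad C-e-f\ \longrightarrow\ C-f.
\end{equation}
The changes of degrees at the ends of $e$ also cancel, so $D$ is unchanged. Thus the move removes one copy of $C$ in colour $0$, and otherwise only alters the numbers of copies of smaller subtrees of $C$. Adding $j$ to all colours of both gadgets gives the same move in colour $j$.

\begin{proof}[\bf Proof of Lemma~\ref{lem:key}.]
For each $M$, let $L(M)>M$ be sufficiently large in terms of $t,\Delta,M$ and $u(M)$. Put $M_0=1$ and $M_{i+1}=L(M_i)$. As $T$ has boundedly many counts, one of boundedly many intervals $(M_i,M_{i+1})$ contains none of them. Take $M=M_i$. Then every frequent count is at least $L(M)$. The constants in $O(\cdot)$ below depend only on $t,\Delta,M$ and $u(M)$. Let $s$ and the seed $U$ be as in the statement.

\medskip\noindent{\bf Step 1: planting gadgets.}
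For each frequent class $c$ and each colouring of its double star, we plant a family of $\lceil n_c^{2/3}\rceil$ degree gadgets. For each frequent small tree $C$ that is not a star, we plant a family of $\lceil N(C)^{2/3}\rceil$ shape gadgets of each form. In both families for $C$, we require each end of $e$ to have a fixed degree in $T$. By the pigeonhole principle, at least $N(C)/\Delta^2$ copies of $C$ remain available.

Write $\nu$ for the count, $n_c$ or $N(C)$, that belongs to a family. We choose the families greedily in increasing order of $\nu$, keeping the gadgets vertex-disjoint from each other and from $U\cup\partial U$. When a family with count $\nu$ is chosen, only $O(\nu^{2/3})$ of its positions are excluded. So this is possible, as $\nu\geq L(M)$.

\medskip\noindent{\bf Step 2: a nearly balanced colouring.}
For each gadget, add an independent uniform element of $\Z_t$, its \emph{shift}, to all its colours. Preset the gadgets, but not yet the seed, and let $s_0$ be the random extension. The distribution of $s_0$ is invariant under $\theta$. By Lemma~\ref{lem:ext}(1), each colour depends only on random choices within bounded distance. Consequently, a sum of $\nu$ bounded terms has variance $O(\nu)$, provided that each term depends only on the choices near some vertex and each vertex is used for $O(1)$ terms.

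Fix an order of the edges, and turn $s_0$ into $\theta s_0$ by raising the colours one at a time in this order. Let $w_c(s_0)$ be the total change in $D$ caused by the edges of class $c$. Then $w_c(s_0)$ lies in the real span $V_c$ of $\Gamma_c$, and
\begin{equation}\label{eq:wc}
\sum_cw_c(s_0)=(\theta-I)D(s_0).
\end{equation}
Since $w_c(\theta s_0)=\theta w_c(s_0)$, the expectation of $w_c(s_0)$ is fixed by $\theta$, and so is zero. By Chebyshev's inequality, applied to $O(1)$ sums, we may fix an outcome in which
\begin{itemize}
\item[(a)] in each family, each shift occurs at least $\nu^{2/3}/(2t)$ times;
\item[(b)] for each small $C$, the numbers of components isomorphic to $C$ in any two colours differ by $O(\sqrt{N(C)})$;
\item[(c)] $\|w_c(s_0)\|=O(\sqrt{n_c})$ for each class $c$.
\end{itemize}

Now preset the seed as well, and repeat the extension with the same random choices. By Lemma~\ref{lem:ext}(1), the resulting colouring $s_1$ differs from $s_0$ on $O(1)$ edges.

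By (S3), every component of $s_1$ lies inside $U$ or has no edge in $U$. A component of the latter kind is small: either it consists of inner edges of a gadget, or (S4) and Lemma~\ref{lem:ext}(2) apply. By (S1) it avoids $Z$, so it is frequent. Both facts persist under all the recolourings below.

Let $a_j(C)$ be the number of components of colour $j$ that are isomorphic to $C$ and have no edge in $U$. Then $a_j(C)=0$ for rare $C$, and (b) gives
\begin{equation}\label{eq:near}
\max_ja_j(C)-\min_ja_j(C)=O\big(\sqrt{N(C)}\big)\quad\text{for every frequent }C.
\end{equation}

\medskip\noindent{\bf Step 3: balancing the degrees.}
The space $V_c$ is invariant under $\theta$. Hence $x_c=(\theta-I)^{-1}w_c(s_0)$ lies in $V_c$, and its norm is $O(\sqrt{n_c})$. The rare classes have $n_c\leq M$, so \eqref{eq:wc} gives
\[
\Big\|D(s_1)-\sum_{c\text{ frequent}}x_c\Big\|=O(1).
\]
Write each $x_c$ as a real combination of $\Gamma_c$ with coefficients $O(\sqrt{n_c})$, and round the coefficients to integers. This expresses $D(s_1)$ as an integer combination plus a remainder of norm $O(1)$.

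By (S1), the colourings $s_1$ and $s$ differ only on edges of frequent classes. So $D(s_1)\in D(s)+\Lambda=\Lambda$, and the remainder lies in $\Lambda$. Its coordinates are multiples of $1/t$, so there are $O(1)$ possibilities for it. It is therefore an integer combination of the generators of $\Lambda$ with coefficients $O(1)$.

As $\Gamma_c=-\Gamma_c$, we conclude that $-D(s_1)$ is a sum in which $O(\sqrt{n_c})$ terms come from $\Gamma_c$, for each frequent $c$. By (a), we can realize these terms in distinct degree gadgets of shift $0$. After this we have $D=0$.

A gadget of class $c$ can affect $a_j(C)$ only if $C$ is contained in the double star of that class. In this case there is a copy of $C$ in the double star of every edge of class $c$, so $n_c=O(N(C))$. Hence \eqref{eq:near} still holds.

\medskip\noindent{\bf Step 4: balancing the components.}
Process the frequent small trees $C$ that are not stars, in decreasing order of size. For each colour $j$, apply the move \eqref{eq:move} in colour $j$ exactly $a_j(C)-\min_la_l(C)$ times, always with unused gadgets. There are enough gadgets by (a) and \eqref{eq:near}. Afterwards $a_j(C)$ does not depend on $j$, and we still have $D=0$.

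The only other numbers that change are $a_j(C')$ for smaller subtrees $C'$ of $C$, and they change by $O(\sqrt{N(C)})$. Every copy of $C$ contains a copy of $C'$, and every copy of $C'$ lies in $O(1)$ copies of $C$. So $N(C)=O(N(C'))$. As there are $O(1)$ rounds, \eqref{eq:near} holds throughout.

At the end, the components inside $U$ match across the colours by (S2), and so do all other components that are not stars. Since $D=0$, counting the vertices of degree $i\geq2$ shows that $a_j(K_{1,i})$ does not depend on $j$. Counting the vertices of degree $1$ then shows the same for $a_j(K_{1,1})$. Thus the colour classes are isomorphic, and each component is small or lies in $U$.
\end{proof}

\section{Trees of maximum degree three: Theorem~\ref{thm:cubic}}\label{sec:cubic}
In this section $t=2$ and $\Delta=3$. We first express the degree vector through two linear sums, and then verify the two hypotheses of Lemma~\ref{lem:key}.

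\subsection{Two linear invariants}
For a colouring $s$, put $\varepsilon(e)=1$ if $e$ has colour $0$, and $\varepsilon(e)=-1$ otherwise. For $e=xy$ let $\sigma(e)=d(x)+d(y)$. Define
\[
X=\sum_e\varepsilon(e)\qquad\text{and}\qquad S=\sum_e\sigma(e)\varepsilon(e).
\]
The vector $D(s)$ is equivalent to the three differences $\delta_i=m_0(i)-m_1(i)$. We have $2X=\sum_v(d_0(v)-d_1(v))$ and $S=\sum_v(d_0(v)^2-d_1(v)^2)$, so
\begin{equation}\label{eq:XS}
2X=\delta_1+2\delta_2+3\delta_3\qquad\text{and}\qquad S=\delta_1+4\delta_2+9\delta_3.
\end{equation}

Call $s$ \emph{linear} if no vertex has three edges of the same colour, so that all components are paths. A linear colouring has $\delta_3=0$. On the subspace $\delta_3=0$, the map $D\mapsto(X,S)$ given by \eqref{eq:XS} is linear and injective.

For every edge $e$, there is a linear colouring that stays linear when $e$ is recoloured. Indeed, colour outwards from $e$, and at each vertex of degree $3$ give different colours to the two edges leading away from $e$. Recolouring $e$ changes $(X,S)$ by $\pm2(1,\sigma(e))$. Call a value of $\sigma$ \emph{frequent} if it is the degree sum of a frequent class. We obtain that, for a linear colouring $s$,
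\begin{equation}\label{eq:lattice}
D(s)\in\Lambda\ \text{ if }(X,S)\text{ is an integer combination of the vectors }2(1,\sigma),\ \sigma\text{ frequent}.
\end{equation}

\begin{lemma}\label{lem:four}
If $T$ has a vertex of degree $2$, then it has a linear colouring with $S=4X$.
\end{lemma}

\begin{proof}
We have $S-4X=\sum_vy(v)$, where $y(v)=(d(v)-2)(d_0(v)-d_1(v))$. Root $T$ at a vertex of degree $2$. For a non-root vertex $v$, let $T_v$ be the subtree consisting of $v$ and its descendants, and let $q_v$ be the number of its vertices that have degree $3$ in $T$. Suppose that the edge above $v$ has sign $\varepsilon$. We claim that $T_v$ can be coloured, with no vertex receiving three edges of the same colour, so that
\[
\sum_{x\in T_v}y(x)=(-1)^{q_v+1}\varepsilon.
\]
This is clear for a leaf. If $v$ has one child, give the edge to it the sign $\varepsilon$ and use induction.

Suppose that $v$ has children $v_1,v_2$, and give the edges to them the signs $\varepsilon_1,\varepsilon_2$. By induction, we can make the sum equal to $\varepsilon+2\sum\varepsilon_i$, where $i$ runs over the indices with $q_{v_i}$ odd. If $q_v$ is odd, then $q_{v_1}$ and $q_{v_2}$ have the same parity, and we take $\varepsilon_1=-\varepsilon_2$. Otherwise exactly one of them is odd, and we take $\varepsilon_1=\varepsilon_2=-\varepsilon$. This proves the claim.

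Finally, choose the signs of the two edges at the root so that the two sums cancel. The root itself contributes $0$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:cubic}}

\begin{lemma}\label{lem:linseed}
If $T$ is sufficiently large in terms of $M$, then every linear colouring $s$ has a seed of size at most $24|Z|$.
\end{lemma}

\begin{proof}
Start with $Z'=Z$. While two components of $T[Z']$ are at distance at most $4$, add the vertices of the path between them to $Z'$. At the end $|Z'|\leq4|Z|$. Let $U_0$ be the set of edges meeting $Z'$, coloured as in $s$. Then $|U_0|\leq12|Z|$.

A vertex outside $Z'$ lies on at most one edge of $U_0$, and the edges of $\partial U_0$ form vertex-disjoint stars centred at such vertices. Give each star the colour opposite to that of the edge of $U_0$ at its centre.

The monochromatic components of $U_0$ are paths. For each of them, choose a path of the same length elsewhere in $T$. Give it the opposite colour, and give the edges adjacent to it the original colour. A large tree of bounded degree contains a long path, so we can choose these paths at distance at least $3$ from each other and from $U_0$. Together with $U_0$, they form the required seed.
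\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cubic}.]
Let $q$ be the number of vertices of degree $3$, so that $T$ has $q+2$ leaves. Suppose first that $T$ arises by subdividing every edge of a tree with degrees in $\{1,3\}$. Then $\sigma$ takes only the values $3$ and $5$, and exactly $3q$ edges have $\sigma=5$. Hence every colouring satisfies
\begin{equation}\label{eq:subdiv}
S-3X=2\sum_{\sigma(e)=5}\varepsilon(e)\equiv2q\pmod4.
\end{equation}
A $2$-factorization has $X=S=0$ by \eqref{eq:XS}. So an exceptional tree is not even. Clearly a tree with an odd number of edges is not even either.

Conversely, let $m$ be even and large, and let $T$ not be exceptional. Apply Lemma~\ref{lem:key} with $u(M)$ an upper bound for $24|Z|$. The resulting threshold $M$ is bounded by an absolute constant. By Lemma~\ref{lem:linseed}, it suffices to find a linear colouring with $D(s)\in\Lambda$. Every colouring has $X$ even, because $m$ is even. It also has $S$ even, because $S\equiv\sum_vd(v)^2\equiv\sum_vd(v)\equiv0\pmod 2$.

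\medskip\noindent{\bf Case 1: the value $4$ is frequent.}
The number of vertices of $T$ is odd, so some vertex has degree $2$. Lemma~\ref{lem:four} gives a linear colouring with $(X,S)=\frac X2\cdot2(1,4)$, and we are done by \eqref{eq:lattice}.

\medskip\noindent{\bf Case 2: the value $4$ is not frequent.}
Let $\mu_i$ be the number of edges with $\sigma=i$. Only two classes have degree sum $4$, so $\mu_4\leq2M$. Every other edge meets a leaf or a vertex of degree $3$. Thus $m\leq2M+4q+2$, and $q$ is large. Counting leaves gives $\mu_3\geq q+2-\mu_4$.

To each edge with $\sigma=3$, assign the other edge at its end of degree $2$. Since $T$ is not a path, this assignment is injective and the assigned edges have $\sigma\in\{4,5\}$. So $\mu_5\geq\mu_3-\mu_4$. It follows that the values $3$ and $5$ are both frequent.

The vectors $(2,6)$ and $(2,10)$ generate all pairs $(X,S)$ with $X$ even and $S-3X\equiv0\pmod4$. By \eqref{eq:lattice}, it remains to find a linear colouring satisfying this congruence. Recall that $S-3X$ is always even.

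If some edge $e$ has $\sigma(e)$ even, take two linear colourings that differ only on $e$. Their values of $S-3X$ differ by $2$ modulo $4$, so one of them works. Otherwise every edge joins a vertex of degree $2$ to a vertex of degree $1$ or $3$, and $T$ is a subdivision as in \eqref{eq:subdiv}. Since $T$ is not exceptional, $q$ is even, and any linear colouring works.
\end{proof}

\section{Trees of unbounded degree: Theorem~\ref{thm:hard}}\label{sec:hard}
In this section the colours are $1,\ldots,t$. Membership in NP is clear, since isomorphism of forests can be tested in polynomial time. For hardness, we first build a tree whose factorization is forced, and then attach the instance to it.

\subsection{A rigid frame}
For an integer $A\geq4$, the \emph{frame} $\Phi$ consists of a vertex $w$, neighbours $v_1,\ldots,v_t$ of $w$, and leaves attached to these vertices so that
\[
d(w)=tA-1,\qquad d(v_1)=A,\qquad d(v_2)=\cdots=d(v_t)=A-1.
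\]
A colouring of $\Phi$ is \emph{standard} if all edges at $v_j$ have colour $j$ for each $j$, and $w$ has degree $A-1$ in colour $1$ and degree $A$ in every other colour. Each class of a standard colouring is a double star with central degrees $A$ and $A-1$.

Let $G$ be a forest of rooted trees. Form $T$ by identifying the roots with distinct leaves of $\Phi$, which are either all adjacent to $w$ or all adjacent to $v_1$. Assume that all vertices of $T$ other than $w,v_1,\ldots,v_t$ have degree at most $A-2$.

\begin{lemma}\label{lem:frame}
A colouring of $T$ is a $t$-factorization if and only if, up to renaming the colours, it is standard on $\Phi$, it is a $t$-factorization on $G$, and no edge of $G$ has the colour of an adjacent edge of $\Phi$.
\end{lemma}

\begin{proof}
Sufficiency is clear, so consider a $t$-factorization. As $d(w)>t(A-1)$, some colour class has a vertex of degree at least $A$, and hence all do. As $d(w)<tA$, this vertex is not $w$ in some colour, say colour $1$. So all edges at $v_1$ have colour $1$, and every class has maximum degree exactly $A$. It follows that $w$ has degree $A$ in the colours $2,\ldots,t$ and degree $A-1$ in colour $1$.

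Each of the colours $2,\ldots,t$ must now have a vertex of degree $A-1$. Such a vertex can only be one of $v_2,\ldots,v_t$, with all its edges in that colour. After renaming the colours, $\Phi$ is coloured in the standard way.

Each class has a unique vertex of degree $A$ and a unique vertex of degree $A-1$. The edges of the class at these two vertices form its part of $\Phi$. In colour $2$, the neighbours of the vertex of degree $A-1$ are leaves, apart from $w$. The neighbours of the vertex of degree $A$ are also leaves, apart from the other centre, in at least one colour. This is colour $1$ if $G$ is attached next to $w$, and colour $2$ if $G$ is attached next to $v_1$. By isomorphism, both statements hold in every colour. So the $t$ double stars are components, and removing them leaves a $t$-factorization of $G$.
\end{proof}

\subsection{The reductions}

\begin{proof}[\bf Proof of Theorem~\ref{thm:hard} for $t=2$.]
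It is NP-complete to decide whether a family of triples admits a set that meets each triple exactly once \cite{Sch}. Add one new element to all the triples. We see that it is NP-complete to decide, for given $4$-sets $C_1,\ldots,C_p\subseteq\{1,\ldots,n\}$, whether the elements can be $2$-coloured so that each $C_l$ has two elements of each colour.

For each $i\leq n$, the forest $G$ contains two rooted trees. Their roots $x_i$ and $x_i'$ each have $p+2+i$ children. For each $l$ with $i\in C_l$, a separate child $y_{il}$ of $x_i$ has $l+1$ leaf children. There are no other edges. Take $A=p+n+5$, and attach $G$ to leaves of $\Phi$ adjacent to $w$. Every vertex of the resulting tree $T$ is within distance $3$ of $w$.

Suppose that $T$ is even. By Lemma~\ref{lem:frame}, the edges of $G$ at each root have a single colour. The other vertices of $G$ have degree at most $p+2$. Hence $x_i$ and $x_i'$ are the only vertices of degree $p+2+i$ in a colour class of $G$. So they have different colours and correspond under the isomorphism.

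The neighbours of $x_i'$ are leaves. Therefore all leaf edges at $y_{il}$ have the colour opposite to that of $x_i$. The vertices of degree $l+1$ in the colour classes of $G$ are then exactly the four vertices $y_{il}$ with $i\in C_l$. Two of them belong to each class, so the colours of the $x_i$ split every $C_l$ evenly.

Conversely, take a colouring of $\{1,\ldots,n\}$ that splits every $C_l$ evenly. Give the edges of $G$ at $x_i$ the colour of $i$. Give the edges at $x_i'$, and the leaf edges at the vertices $y_{il}$, the other colour. This is a $2$-factorization of $G$ into stars, with $n$ roots of each colour. As $A-2\geq n$, there is a standard colouring of $\Phi$ in which the edge at each root has the opposite colour. So $T$ is even by Lemma~\ref{lem:frame}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:hard} for $t\geq3$.]
We reduce from Numerical Matching with Target Sums, which is NP-complete in the strong sense \cite[Problem SP17]{GJ}. The input consists of positive integers $a_i,b_i,c_i$ for $1\leq i\leq n$. The question is whether the $a_i$ can be paired with the $b_i$ so that the $n$ sums are $c_1,\ldots,c_n$. We may assume that $\sum_i(a_i+b_i)=\sum_ic_i$.

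Let $R$ be one more than twice the largest input number. Let $\mathcal S$ be the multiset consisting of the numbers $4R+a_i$ and $5R+b_i$, and let $N$ be its sum. The forest $G$ is built from the following stars, which we call \emph{bins} and root at their centres:
\begin{itemize}
\item for each $z\in\mathcal S$, there are $t-2$ \emph{short} bins with $z$ edges;
\item for each $i\leq n$, there is one \emph{long} bin with $9R+c_i$ edges.
\end{itemize}
The bins have $(t-1)N$ edges in total. For each $z\in\mathcal S$, choose a different leaf of a bin and give it $z$ leaf children. We call the resulting stars \emph{patterns}. Take $A=10R+2nt$, and attach $G$ to leaves of $\Phi$ adjacent to $v_1$. The resulting tree $T$ has polynomial size, and every vertex is within distance $3$ of $v_1$.

Suppose that $T$ has a $t$-factorization. By Lemma~\ref{lem:frame}, no edge of a bin has colour $1$. Each class of $G$ has $N$ edges, so the class of colour $1$ is exactly the union of the patterns. Hence the bins are partitioned into stars whose sizes form $t-1$ copies of $\mathcal S$.

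All these sizes lie between $4R$ and $11R/2$. So a short bin holds exactly one star, and the short bins use up $t-2$ copies of $\mathcal S$. A long bin has size strictly between $9R$ and $19R/2$. It therefore holds exactly two stars, one of size $4R+a_i$ and one of size $5R+b_j$ for some $i,j$. These pairs solve the matching problem.

Conversely, given a solution, colour the patterns with $1$. Split each long bin into a star of size $4R+a_i$ in colour $2$ and a star of size $5R+b_j$ in colour $3$. For each $z\in\mathcal S$, colour its $t-2$ short bins with the remaining $t-2$ colours. Every class of $G$ is now a star forest with sizes $\mathcal S$. By Lemma~\ref{lem:frame}, $T$ has a $t$-factorization.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We have shown that the existence of a $t$-factorization of a tree can be decided in polynomial time when the degrees are bounded, and we have determined the even trees of maximum degree $3$ apart from finitely many. The constants $K$ and $m_0$ come from an iterated pigeonhole argument, and we have not estimated them. In particular, our proof does not list the trees with fewer than $m_0$ edges that are not even.

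For larger degrees, further obstructions appear. For example, no subdivision of $K_{1,5}$ is even, because exactly one of the two colour classes has a vertex of degree at least $3$. Maximum degree $4$ is the next case in which one may hope for a short description.

\begin{problem}
Determine the sufficiently large even trees of maximum degree $4$.
\end{problem}

On the algorithmic side, we do not know whether the diameter in Theorem~\ref{thm:hard} can be lowered to $4$ or $5$.

\end{document}
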